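\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\vare}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[The full range for commutators along curves]{On the full range of $L^p$-to-$L^q$ boundedness and compactness of commutators along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

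\begin{document}

\begin{abstract}
Let $H_\gamma$ be the Hilbert transform along a monomial curve in $\R^n$, $n\geq2$. For every pair $p,q\in[1,\infty]$ we determine the symbols $b$ for which $[b,H_\gamma]$ is bounded from $L^p$ to $L^q$, and those for which it is compact.

For $q>p$, the condition $b\in\BMO^{\gamma,\alpha}$ characterizes boundedness on the whole closed $L^p$ improving trapezoid, and outside the trapezoid only constants give a bounded commutator. This answers a question of Oikari. On the non-diagonal edges the essential norm is comparable to the norm, so no non-zero commutator is compact there.

For $1<p<q<\infty$ we also solve both problems for all smooth embedded curves of finite type. At a sufficiently flat point of the curve a new condition appears: the symbol has to be periodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
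Let $n\geq2$ and let $\gamma:J\to\R^n$ be a curve with $\gamma(0)=0$. This article concerns the commutator
\[
[b,H_\gamma]f=bH_\gamma f-H_\gamma(bf),\qquad H_\gamma f(x)=p.v.\int_J f(x-\gamma(t))\frac{\ud t}{t},
\]
with a symbol $b\in L^1_{\rm loc}(\R^n;\C)$. The curve is \emph{monomial} if $J=\R$ and
\[
\gamma(t)=\begin{cases}(\vare_1|t|^{\beta_1},\dots,\vare_n|t|^{\beta_n}),&t>0,\\ (\delta_1|t|^{\beta_1},\dots,\delta_n|t|^{\beta_n}),&t\leq0,\end{cases}
\]
where $0<\beta_1<\dots<\beta_n$ and $\vare,\delta\in\{-1,1\}^n$ are distinct. Throughout, we write
\[
\theta=\frac1p-\frac1q,\qquad N_*=\frac{n(n+1)}2,
\]
\[
\kappa_1=N_*\theta-1,\qquad \kappa_2=\frac np-\frac{n-1}q-1,\qquad \kappa_3=\frac{n-1}p-\frac nq .
\]
The set $\Omega(n)$ of points $(1/p,1/q)$ with $\theta\geq0$ and $\kappa_1,\kappa_2,\kappa_3\leq0$ is the closed trapezoid (a triangle if $n=2$) with vertices
\[
(0,0),\quad(1,1),\quad\Big(\frac2{n+1},\frac{2n-2}{n^2+n}\Big),\quad\Big(\frac{n^2-n+2}{n^2+n},\frac{n-1}{n+1}\Big).
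\]
The function spaces in the next two theorems are recalled in Section \ref{sec:not}.

\begin{thm}\label{thm:bdd}
Let $\gamma$ be a monomial curve in $\R^n$ and $p,q\in[1,\infty]$.
\begin{enumerate}[$(i)$]
\item If $1<p\leq q<\infty$ and $(1/p,1/q)\in\Omega(n)$, then
\[
\|[b,H_\gamma]\|_{L^p\to L^q}\sim\|b\|_{\BMO^{\gamma,\alpha}},\qquad\alpha=(\beta_1+\dots+\beta_n)\theta.
\]
\item If $1<q<p<\infty$, then $\|[b,H_\gamma]\|_{L^p\to L^q}\sim\|b\|_{\dot L^r}$, where $1/r=1/q-1/p$.
\item For every other pair $p,q$, the commutator is bounded if and only if $b$ is constant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:comp}
In the setting of Theorem \ref{thm:bdd}, $[b,H_\gamma]:L^p\to L^q$ is compact if and only if
\begin{enumerate}[$(i)$]
\item $b\in\VMO^{\gamma,\alpha}$, when $1<p=q<\infty$ or $(1/p,1/q)\in\inte\Omega(n)$;
\item $b\in\dot L^r$, when $1<q<p<\infty$;
\item $b$ is constant, for every other pair $p,q$.
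\end{enumerate}
If $p<q$, $(1/p,1/q)\in\partial\Omega(n)$ and $b\in\BMO^{\gamma,\alpha}$, then the distance from $[b,H_\gamma]$ to the compact operators is comparable to $\|b\|_{\BMO^{\gamma,\alpha}}$.
\end{thm}

For $q>p$ we go beyond monomial curves. We say that $\gamma$ is of \emph{finite type} if $J=[-1,1]$, $\gamma$ is smooth and injective, $\gamma'$ never vanishes, and at each $s\in J$ the derivatives $\gamma^{(k)}(s)$, $k\geq1$, span $\R^n$. Let $a_1(s)<\dots<a_n(s)$ be the orders $k$ at which the span of $\gamma'(s),\dots,\gamma^{(k)}(s)$ grows, and let $N(s)=\sum_ja_j(s)$. Then $N(s)\geq N_*$, with equality except at the finitely many zeros of the torsion $\det(\gamma',\dots,\gamma^{(n)})$. For $0<\theta\leq1/N_*$ define
\begin{equation}\label{eq:w}
w(t)=|t|^{N(0)\theta}\prod_{\substack{s\neq0\\N(s)\theta>1}}|t-s|^{N(s)\theta-1},\qquad D_b(x,t)=\frac{b(x+\gamma(t))-b(x)}{w(t)}.
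\end{equation}
We let $\|D_b\|_\infty=\infty$ if $b$ has no continuous representative.

\begin{thm}\label{thm:ft}
Let $\gamma$ be of finite type and $1<p<q<\infty$.
\begin{enumerate}[$(i)$]
\item If $(1/p,1/q)\in\Omega(n)$, then $\|[b,H_\gamma]\|_{L^p\to L^q}\sim\|D_b\|_\infty$. Otherwise the commutator is bounded if and only if $b$ is constant.
\item If $(1/p,1/q)\in\inte\Omega(n)$ and $N(s)\theta<1$ for all $s\neq0$, then the commutator is compact if and only if $b$ is continuous and $D_b\in C_0(\R^n\times(J\setminus\{0\}))$. Otherwise it is compact if and only if $b$ is constant.
\end{enumerate}
\end{thm}

\subsection{Notation}\label{sec:not}
Below $\gamma$ is always monomial or of finite type. Implicit constants may depend on $\gamma$ and the exponents.
\begin{itemize}
\item For test functions $f,g\in C_c^\infty(\R^n)$ let
\begin{align*}
B(t;f,g)&=\int\big(b(x)-b(x-\gamma(t))\big)f(x-\gamma(t))g(x)\ud x\\
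&=\int b(x)\big(f(x-\gamma(t))g(x)-f(x)g(x+\gamma(t))\big)\ud x.
\end{align*}
This is $O(|\gamma(t)|)$ and vanishes for large $|t|$. So for every locally integrable $b$ the commutator is defined by the absolutely convergent integral
\[
\ave{[b,H_\gamma]f,g}=\int_JB(t;f,g)\frac{\ud t}t.
\]
Its norm $\calN$ is the best constant in $|\ave{[b,H_\gamma]f,g}|\leq\calN\|f\|_p\|g\|_{q'}$. Its distance to the compact operators is denoted by $\calE$.

\item For $a=(a_1,\dots,a_n)$ with $0<a_1<\dots<a_n$, we write $|a|=\sum_ja_j$, $\rho^ax=(\rho^{a_j}x_j)_j$ and $|x|_a=\max_j|x_j|^{1/a_j}$. An \emph{arc with exponents $a$} is a curve $\sigma$ on some interval $(0,\tau)$ such that
\[
M\sigma(u)=(u^{a_1}c_1(u),\dots,u^{a_n}c_n(u)),\qquad c_j\in C^\infty([0,\tau)),\quad c_j(0)=1,
\]
for an invertible matrix $M$. It is \emph{exact} if $\tau=\infty$ and $c_j\equiv1$. As $\rho\to0$,
\begin{equation}\label{eq:resc}
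\sigma_\rho(u):=\rho^{-a}M\sigma(\rho u)\to(u^{a_1},\dots,u^{a_n})\quad\text{in }C^\infty_{\rm loc}((0,\infty)).
\end{equation}
The limit has torsion $u^{|a|-N_*}\prod_ja_j\prod_{i<j}(a_j-a_i)$. Hence the torsion of $\sigma$ has size $u^{|a|-N_*}$ for small $u$.

\item A scale $\rho>0$ is \emph{admissible} if it is below a threshold that depends on the curve and the arc, and that we may lower finitely many times. For exact arcs all scales are admissible.

\item The \emph{arcs at $s\in J$} are $\sigma(u)=\gamma(s\pm u)-\gamma(s)$, for the signs that point into $J$. In the finite type case they have exponents $a(s)$ by Taylor's formula. In the monomial case the arcs at $0$ are exact with $a(0)=\beta$, and $a(s)=(1,\dots,n)$ for $s\neq0$. We use $N(s)=|a(s)|$, $\alpha=N(0)\theta$ and \eqref{eq:w} in both cases. For monomial curves $w(t)=|t|^\alpha$.

\item The matrices $M$ of the arcs at $s$ agree up to the signs of their rows. They define the boxes and mean oscillations
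\[
Q_s(x,\rho)=x+M^{-1}\rho^{a(s)}[-\tfrac12,\tfrac12]^n,\qquad\omega_s(x,\rho)=\fint_{Q_s(x,\rho)}|b-\ave b_{Q_s(x,\rho)}|,
\]
where $\ave b_Q=\fint_Qb$. We have $|Q_s(x,\rho)|\sim\rho^{N(s)}$, and $\gamma(t)-\gamma(s)\in Q_s(0,C|t-s|)$ when $|t-s|$ is admissible.

\item Let $\calO(x,\rho)=\rho^{-\alpha}\omega_0(x,\rho)$. For monomial curves, $\|b\|_{\BMO^{\gamma,\alpha}}=\sup_{x,\rho}\calO(x,\rho)$, and the subspace $\VMO^{\gamma,\alpha}$ is defined by
\begin{align}
&\lim_{\rho\to0}\sup_x\calO(x,\rho)=0,\label{eq:V1}\\
&\lim_{\rho\to\infty}\sup_x\calO(x,\rho)=0,\label{eq:V2}\\
&\lim_{|x|\to\infty}\calO(x,\rho)=0\quad\text{for each admissible }\rho.\label{eq:V3}
\end{align}
Finally, $\|b\|_{\dot L^r}=\inf_{c\in\C}\|b-c\|_{L^r}$.
\end{itemize}

\subsection{Main results in detail}
For monomial curves and $1<p<\infty$, the operator $H_\gamma$ is bounded on $L^p$, see Stein and Wainger \cite{SW}. Building on the sparse bounds of Cladek and Ou \cite{CO}, Bongers, Guo, Li and Wick \cite{BGLW} proved that
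\begin{equation}\label{eq:BGLW}
\|[b,H_\gamma]\|_{L^p(\R^n)\to L^p(\R^n)}\lesssim\|b\|_{\BMO^{\gamma,0}},\qquad1<p<\infty.
\end{equation}
The converse is due to Oikari \cite{O22,O23} and Li, Martikainen and Oikari \cite{LMO} in the plane, and to Li and Zeng \cite{LZ} in all dimensions. The argument of \cite{LZ} also adapts to give the lower bound in Theorem \ref{thm:bdd}$(i)$ for $q>p$, and we do not regard that inequality as new.

Off the diagonal, the model is the Calder\'on--Zygmund theory of Janson \cite{Jan} and Hyt\"onen \cite{Hyt}. The closest work for curves is \cite{O23}. It covers the exponents with $1<q\leq p<\infty$ or $(1/p,1/q)\in\inte\Omega(n)$. For these it obtains the sufficiency parts of Theorems \ref{thm:bdd} and \ref{thm:comp} for all $n$, and the necessity parts for $n=2$. It then asks for the maximal interval of exponents $q\geq p$ on which
\begin{equation}\label{eq:up}
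\|[b,H_\gamma]\|_{L^p\to L^q}\lesssim\|b\|_{\BMO^{\gamma,\alpha}}
\end{equation}
holds, and whether this interval is unbounded. By Theorem \ref{thm:bdd}, for $1<p<\infty$ it is the closed and bounded interval $[p,p_{\max}]$, where
\[
\frac1{p_{\max}}=\max\Big\{\frac1p-\frac2{n(n+1)},\ \frac{n-1}{np},\ \frac{n-p}{(n-1)p}\Big\}.
\]
Indeed, $\alpha<\beta_n$ on $\Omega(n)$, and $\BMO^{\gamma,\alpha}$ contains the non-constant function $|x_n|^{\alpha/\beta_n}$ whenever $0<\alpha\leq\beta_n$. So \eqref{eq:up} fails immediately beyond $p_{\max}$. (For $\alpha>\beta_n$ the space contains only constants, and \eqref{eq:up} is vacuous.)

Thus the new parts of Theorems \ref{thm:bdd} and \ref{thm:comp} are everything that happens on the non-diagonal edges and vertices of $\Omega(n)$ and outside it, the exponents $1$ and $\infty$, and, for $n\geq3$, the necessity of $\VMO^{\gamma,\alpha}$ and $\dot L^r$. We include short proofs of the known parts, apart from \eqref{eq:BGLW} and the boundedness of $H_\gamma$.

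Theorem \ref{thm:ft} answers, for $q>p$, the question in \cite{O23} about curves with non-vanishing torsion. For these $w(t)=|t|^{N_*\theta}$, and the picture is that of the moment curve at small scales. The earlier commutator results for such curves in \cite{BGLW,LMO} concern $q=p$. If the torsion does vanish and $N(s)\theta>1$ for some $s\neq0$, then $w(s)=0$, so that boundedness forces $\gamma(s)$ to be a period of $b$. As an example, take
\[
\gamma(t)=(t,(1-t)^m-1),\qquad m\geq3,\qquad(1/p,1/q)\in\Omega(2),\qquad\theta>\tfrac1{m+1}.
\]
Here $w(t)=|t|^{3\theta}|1-t|^{(m+1)\theta-1}$. The symbol $e^{i\lambda x_2}$, $\lambda\in\R$, gives a bounded commutator exactly when $\lambda\in2\pi\Z$.

The sparse argument of \cite{O23} needs room in the exponents, and so it misses the boundary. For $q>p$ we instead discard all cancellation and use fractional integrals along arcs. For necessity we combine the telescoping idea of \cite{LZ} with a Fourier expansion in the spirit of \cite{Jan}. This gives an oscillation estimate (Proposition \ref{prop:osc}) that is local and can be applied at any period of $b$ lying on the curve. The rigidity statements then come from the classical test functions for $L^p$ improving estimates, as in Christ \cite{Ch98}.

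\subsection{Questions not treated here}
All our results are unweighted, and we do not address the two-weight sufficiency question of \cite{O23}. For curves of finite type we consider only $1<p<q<\infty$, and we do not track how the constants depend on the curve.

\section{Sufficiency for $q\geq p$}
\subsection{Boundedness}
We use the following endpoint estimate for affine arclength. It is a special case of a theorem on monomial-like curves.

\begin{thm}[Dendrinos and Stovall {\cite[Theorem 2.3]{DS}}]\label{thm:DS}
For every arc $\sigma$ there is $\tau>0$ such that
\[
f\mapsto\int_0^\tau f(x-\sigma(u))\,|\det(\sigma'(u),\dots,\sigma^{(n)}(u))|^{1/N_*}\ud u
\]
is bounded from $L^{(n+1)/2}(\R^n)$ to $L^{n(n+1)/(2n-2)}(\R^n)$.
\end{thm}

We need a fractional version on all of $\Omega(n)$. Estimates of this kind are known, see \cite{Ch88,GSW,Sec} and the weighted operators in \cite{DS}. We derive the form we need from Theorem \ref{thm:DS}, by a bootstrap in the manner of Nagel, Stein and Wainger \cite{NSW} and Christ \cite{Ch88}, see also \cite{GSW}.

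\begin{prop}\label{prop:frac}
Let $\sigma$ be an arc with exponents $a$, let $p<q$ and $(1/p,1/q)\in\Omega(n)$. For admissible $\tau$, and for $\tau=\infty$ if $\sigma$ is exact, the operator
\[
f\mapsto\int_0^\tau f(x-\sigma(u))\,u^{|a|\theta-1}\ud u
\]
is bounded from $L^p$ to $L^q$.
\end{prop}

\begin{proof}
We may assume that $M$ is the identity. Fix $\phi\in C_c^\infty((\frac12,4))$ with $\phi\geq1_{[1,2]}$, and for admissible $2^k$ let
\[
T_kf(x)=2^{k|a|\theta}\int f(x-\sigma(2^ku))\phi(u)\ud u.
\]
Then $\|T_k\|_{L^p\to L^q}\lesssim1$. At the vertices $(0,0)$ and $(1,1)$ this is trivial. At the third vertex it follows from Theorem \ref{thm:DS} and the size of the torsion, and at the fourth by duality. Interpolation gives the rest of $\Omega(n)$. For exact arcs, scaling extends the bound to all $k\in\Z$.

Let $X<\infty$ be the $L^p$-to-$L^q$ norm of a finite sum $\sum_kT_k$. It suffices to bound $X$ independently of the sum. Since $\sum_kT_k$ is a convolution operator, duality allows us to assume that $p\leq q'$, and then $p<2$.

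\emph{Step 1: a vector-valued bound.} The map $(h_k)\mapsto(T_kh_k)$ has norm $\lesssim1$ from $L^p(\ell^p)$ to $L^q(\ell^q)$, because $p<q$. It has norm at most $X$ from $L^p(\ell^\infty)$ to $L^q(\ell^1)$, by positivity. Interpolating with weight $p/2$ on the first bound, we map $L^p(\ell^2)$ into $L^q(\ell^v)$, where $1/v=1-p/(2q')\geq1/2$. Hence
\begin{equation}\label{eq:vv}
\|(T_kh_k)\|_{L^q(\ell^2)}\lesssim X^{1-p/2}\|(h_k)\|_{L^p(\ell^2)}.
\end{equation}

\emph{Step 2: the non-stationary part.} The multiplier of $T_k$ is $2^{k|a|\theta}m_k(2^{ka}\xi)$, where $m_k(\eta)=\int e^{-i\eta\cdot\sigma_{2^k}(u)}\phi(u)\ud u$. Let $\Gamma_L$ be the set of $\eta$ such that $|\eta_i|\geq L\max_{j\neq i}|\eta_j|$ for some $i$. By \eqref{eq:resc} we can fix $L>1$ so that $|\eta\cdot\sigma_{2^k}'|\gtrsim|\eta|$ on $[\frac12,4]$ for $\eta\in\Gamma_L$. Let $\zeta$ be smooth, homogeneous of degree zero for $|\eta|\geq1$, equal to $1$ on $\Gamma_{2L}$, and supported in $\Gamma_L\cup B(0,1)$. Integration by parts shows that the functions $\zeta m_k$ form a bounded set in the Schwartz space.

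Write $T_k=S_k+R_k$, where $S_k$ is obtained by replacing $m_k$ with $\zeta m_k$. The absolute values of the kernels of the $S_k$ sum to at most a constant times
\[
\sum_k2^{k|a|(\theta-1)}(1+2^{-k}|x|_a)^{-|a|}\lesssim|x|_a^{|a|(\theta-1)}\in L^{1/(1-\theta),\infty}.
\]
By the weak Young inequality, $\sum_kS_k$ has norm $\lesssim1$ from $L^p$ to $L^q$. By Minkowski's inequality, so does $(h_k)\mapsto(S_kh_k)$ from $L^p(\ell^2)$ to $L^q(\ell^2)$.

\emph{Step 3: the remainder.} If $\eta\notin\Gamma_{2L}$, then $1/(2L)\leq|\eta_i/\eta_j|\leq2L$ for some $i<j$. Let $\chi\in C_c^\infty(\R\setminus\{0\})$ equal $1$ for $1/(2L)\leq|v|\leq2L$, and let $P_k^{ij}$ have the multiplier $\chi(2^{k(a_i-a_j)}\xi_i/\xi_j)$. Then $R_k\prod_{i<j}(I-(P_k^{ij})^2)=0$. Expanding the product gives
\[
R_k=\sum_{A\neq\emptyset}(-1)^{|A|+1}P_k^AR_kP_k^A,\qquad P_k^A=\prod_{(i,j)\in A}P_k^{ij},
\]
where $A$ runs over sets of pairs $i<j$. As $a_i\neq a_j$, for fixed $A$ the multipliers of the $P_k^A$ have boundedly overlapping supports. So the sums $\sum_k\pm P_k^A$ satisfy the hypotheses of the Marcinkiewicz multiplier theorem uniformly. By Khintchine's inequality and duality,
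\[
\|(P_k^Af)\|_{L^p(\ell^2)}\lesssim\|f\|_p,\qquad\Big\|\sum_kP_k^Ah_k\Big\|_q\lesssim\|(h_k)\|_{L^q(\ell^2)}.
\]
Together with \eqref{eq:vv} and Step 2 this gives $X\lesssim1+X^{1-p/2}$, and hence $X\lesssim1$.
\end{proof}

\begin{prop}\label{prop:up}
Let $p<q$ and $(1/p,1/q)\in\Omega(n)$. Then
\[
\calI f(x)=\int_Jf(x-\gamma(t))\,w(t)\frac{\ud t}{|t|}
\]
is bounded from $L^p$ to $L^q$, and $\calN\lesssim\|D_b\|_\infty$.
\end{prop}

\begin{proof}
For monomial curves, apply Proposition \ref{prop:frac} to the two arcs at $0$. For curves of finite type we have $w(t)/|t|\lesssim|t-s|^{N(s)\theta-1}$ near each $s\in J$. So Proposition \ref{prop:frac} handles a neighbourhood of each $s$, and finitely many of these cover $J$. The last claim follows from $|\ave{[b,H_\gamma]f,g}|\leq\|D_b\|_\infty\ave{\calI|f|,|g|}$.
\end{proof}

We pass from oscillations to pointwise differences by the argument of Meyers \cite{Mey}.

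\begin{lem}\label{lem:camp}
Let $\lambda>0$ and suppose that $\omega_s(x,\rho)\leq K\rho^\lambda$ for all $x$ and all admissible $\rho$. Then $b$ has a continuous representative, and for $y\in Q_s(x,\rho)$ and admissible $\rho$,
\begin{equation}\label{eq:camp}
|b(x)-b(y)|\lesssim\sum_{k\geq0}\big(\omega_s(x,C2^{-k}\rho)+\omega_s(y,C2^{-k}\rho)\big)\lesssim K\rho^\lambda.
\end{equation}
\end{lem}

\begin{proof}
The averages of $b$ over $Q_s(x,2^{-k}\rho)$ are continuous in $x$, and consecutive ones differ by $O(\omega_s(x,2^{-k}\rho))$. So they converge uniformly, and the limit is $b$ almost everywhere. Now telescope at $x$ and at $y$, and use $Q_s(y,\rho)\subset Q_s(x,C\rho)$.
\end{proof}

For monomial curves and $\alpha>0$ this gives $\|D_b\|_\infty\lesssim\|b\|_{\BMO^{\gamma,\alpha}}$. In view of Proposition \ref{prop:up} and \eqref{eq:BGLW}, the upper bounds in Theorems \ref{thm:bdd}$(i)$ and \ref{thm:ft}$(i)$ are proved.

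\subsection{Compactness}
In this subsection $p,q\in(1,\infty)$.

\begin{lem}\label{lem:single}
Let $\nu$ be the image under $\gamma$ of $\phi\ud t$, where $\phi$ is bounded and compactly supported, and let $h\in C_c(\R^n)$. Suppose that $p=q$, or that convolution with $\nu$ is bounded for all pairs of exponents near $(p,q)$. Then $f\mapsto\nu*(hf)$ and $f\mapsto h(\nu*f)$ are compact from $L^p$ to $L^q$.
\end{lem}

\begin{proof}
Approximate $\phi$ in $L^1$ by smooth functions supported where the torsion is non-zero. Van der Corput's lemma then shows that $\widehat\nu\in C_0(\R^n)$. Hence, for a mollifier $\eta_\epsilon$, convolution with $\nu-\nu*\eta_\epsilon$ tends to zero in norm on $L^2$. The point $(1/p,1/q)$ is a convex combination of $(\frac12,\frac12)$, with positive weight, and a point at which convolution with $\nu$ is bounded. So the convergence also holds from $L^p$ to $L^q$. With $\nu*\eta_\epsilon$ in place of $\nu$, both operators have continuous compactly supported kernels.
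\end{proof}

\begin{prop}\label{prop:comp}
Let $(1/p,1/q)\in\inte\Omega(n)$ and $N(s)\theta<1$ for all $s\neq0$. If $D_b\in C_0(\R^n\times(J\setminus\{0\}))$, then $[b,H_\gamma]$ is compact.
\end{prop}

\begin{proof}
For $D\in C_0(\R^n\times(J\setminus\{0\}))$ let
\[
K_Df(x)=\int_JD(x-\gamma(t),t)f(x-\gamma(t))\,w(t)\frac{\ud t}t.
\]
Then $[b,H_\gamma]=K_{D_b}$, and $\|K_D\|\lesssim\|D\|_\infty$ by Proposition \ref{prop:up}. Here $w(t)=|t|^\alpha$. By the Stone--Weierstrass theorem it suffices to treat $D(y,t)=h(y)\phi(t)t/w(t)$ with $h\in C_c(\R^n)$ and $\phi\in C_c(J\setminus\{0\})$. In this case $K_Df=\nu*(hf)$. The assumptions on $(p,q)$ are open, so Proposition \ref{prop:up} verifies the hypothesis of Lemma \ref{lem:single}.
\end{proof}

\begin{lem}\label{lem:van}
Let $\alpha>0$ and $w(t)=|t|^\alpha$. Suppose that $\calO(x,\rho)$ is bounded for admissible $\rho$ and satisfies \eqref{eq:V1} and \eqref{eq:V3}, as well as \eqref{eq:V2} if $\gamma$ is monomial. Then $D_b\in C_0(\R^n\times(J\setminus\{0\}))$.
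\end{lem}

\begin{proof}
For admissible $|t|$, \eqref{eq:camp} gives
\[
|D_b(x,t)|\lesssim\sum_{k\geq0}2^{-k\alpha}\big(\calO(x,C2^{-k}|t|)+\calO(x+\gamma(t),C2^{-k}|t|)\big).
\]
The limit \eqref{eq:V3} is locally uniform in $\rho$, since $\omega_0(x,\rho')\leq2(\rho/\rho')^{N(0)}\omega_0(x,\rho)$ for $\rho'\leq\rho$. So the claim for these $t$ follows by dominated convergence. For the remaining $t$ in the finite type case, split the segment from $x$ to $x+\gamma(t)$ into boundedly many short pieces and apply \eqref{eq:camp} to each.
\end{proof}

For monomial curves, $N(s)\theta=N_*\theta<1$ holds for $s\neq0$ in the interior of $\Omega(n)$. So we have proved sufficiency in Theorem \ref{thm:ft}$(ii)$, and in Theorem \ref{thm:comp}$(i)$ for $p<q$. It remains to recover the case $p=q$ of \cite{O23}.

\begin{lem}\label{lem:smooth}
If $\gamma$ is monomial, $1<q\leq p<\infty$ and $b\in C_c^\infty$, then $[b,H_\gamma]:L^p\to L^q$ is compact.
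\end{lem}

\begin{proof}
Let $A_k$ be the part of $H_\gamma$ with $2^k\leq|t|<2^{k+1}$. The operator $[b,A_k]$ is compact on $L^p$ by Lemma \ref{lem:single}. Its outputs are supported in a ball, so it is also compact into $L^q$. For $k\leq0$ this ball is independent of $k$, and the Lipschitz bound for $b$ gives $\|[b,A_k]\|\lesssim_b2^{k\beta_1}$.

For $k>0$, fix $\epsilon>0$ so that $(1/p,1/p-\epsilon)$ and $(1/q+\epsilon,1/q)$ lie in $\Omega(n)$. At these points $A_k$ has norm $\lesssim2^{-k|\beta|\epsilon}$ by Proposition \ref{prop:frac}. By H\"older's inequality, $bA_k$ and $A_kb$ have norm $\lesssim_b2^{-k|\beta|\epsilon}$ from $L^p$ to $L^q$. Thus $\sum_k[b,A_k]$ converges in norm.
\end{proof}

By \eqref{eq:BGLW} it now suffices to approximate $b\in\VMO^{\gamma,0}$ by $C_c^\infty$ functions in $\BMO^{\gamma,0}$. We mollify, as Sarason \cite{Sar} does in the isotropic case. Let $b_\rho=b*\eta_\rho$, where $\eta_\rho$ is the anisotropic dilate of a smooth probability density supported in $Q_0(0,1)$. Let $\omega(\rho)=\sup_x\omega_0(x,\rho)$. Convolution with a probability density does not increase $\omega$, and
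\[
|b_\rho-\ave b_{Q_0(x,C\rho)}|\lesssim\omega(C\rho)\quad\text{on }Q_0(x,\rho).
\]
Use the first fact on cubes of side below $\epsilon$, and the second after covering larger cubes by cubes of side $\epsilon$. Similarly, use the first fact on cubes of side above $R$ and the second on smaller cubes. This gives
\[
\|b-b_\epsilon\|_{\BMO^{\gamma,0}}\lesssim\sup_{\rho\leq C\epsilon}\omega(\rho),\qquad\|b_R\|_{\BMO^{\gamma,0}}\lesssim\sup_{\rho\geq R}\omega(\rho).
\]
So $b_\epsilon-b_R\to b$ as $\epsilon\to0$ and $R\to\infty$. Moreover $|b_\epsilon(x)-b_R(x)|\lesssim_{\epsilon,R}\omega_0(x,R)$. Hence $b_\epsilon-b_R$ belongs to $C_0(\R^n)$ and is a uniform limit of $C_c^\infty$ functions.

\section{Oscillations along arcs}\label{sec:osc}
For bounded sets $E,F\subset\R^n$ of positive measure define
\[
\Theta(E,F)=\sup\big\{|\ave{[b,H_\gamma]f,g}|:f,g\in C_c^\infty,\ |f|\leq1_E,\ |g|\leq1_F\big\}.
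\]
For all $p,q\in[1,\infty]$,
\begin{equation}\label{eq:ThN}
\Theta(E,F)\leq\calN|E|^{1/p}|F|^{1/q'}.
\end{equation}
Suppose that $p,q\in(1,\infty)$ and $\calN<\infty$, and that $|E_j|\to0$, or $|E_j|\to\infty$, or $\operatorname{dist}(0,E_j)\to\infty$. Functions dominated by $|E_j|^{-1/p}1_{E_j}$ then tend weakly to zero in $L^p$, so compact operators send them to zero in norm. Therefore
\begin{equation}\label{eq:ThE}
\Theta(E_j,F_j)\leq(\calE+o(1))|E_j|^{1/p}|F_j|^{1/q'}.
\end{equation}

\subsection{Telescoping}
The decomposition of $b(x)-b(y)$ into $n$ differences along the curve is from \cite{LZ}. We keep the Jacobian as an amplitude, so that there is no error term.

\begin{lem}\label{lem:tele}
Let $\sigma$ be an arc at $s$, and let
\[
L_{\rho,\phi}(f,g)=\iint\big(b(x)-b(x-\sigma(\rho u))\big)f(x-\sigma(\rho u))g(x)\phi(u)\ud x\ud u.
\]
There are $c,C>0$ such that for all $x_0$ and all admissible $\rho$,
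\[
\rho^{N(s)}\omega_s(x_0,c\rho)\lesssim\sup|L_{\rho,\phi}(f,g)|.
\]
The supremum is over $\phi\in C_c^\infty((1,2))$ with $\|\phi\|_{C^2}\leq1$ and test functions with $|f|,|g|\leq1_{Q_s(x_0,C\rho)}$.
\end{lem}

\begin{proof}
After the change of variables $x\mapsto\rho^{-a}Mx$ we work at unit scale with the curve $\sigma_\rho$. Let
\[
\Psi(u)=\sigma_\rho(u_1)+\dots+\sigma_\rho(u_n),\qquad u\in(1,2)^n.
\]
For the limit curve in \eqref{eq:resc}, $\det D\Psi(u)$ is a non-zero multiple of $\det(u_i^{a_j-1})$. This does not vanish when the $u_i$ are distinct, because a non-trivial combination of $n$ distinct powers has at most $n-1$ positive zeros. Fix such a point $u^0$.

By the inverse function theorem, there is a ball $U\subset(1,2)^n$ centred at $u^0$ with the following properties, uniformly in admissible $\rho$. The map $\Psi$ is injective on $U$, we have $|\det D\Psi|\sim1$ on $U$, and $\Psi(\frac12U)$ contains a ball of fixed radius around $\Psi(u^0)$. Let $Q$ be the box with centre $x_0$ and side lengths $c^{a_j}$, where $c$ is so small that $\Psi(u^0)+(Q-Q)$ lies in this ball.

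Let $W=\chi|\det D\Psi|$, where $\chi\in C_c^\infty(U)$ equals $1$ on $\frac12U$. Let $\psi$ be a smooth probability density supported in $Q-\Psi(u^0)$, with $\psi\lesssim1$. For $x\in Q$, a change of variables gives
\[
\int W(u)\psi(x-\Psi(u))\ud u=1,\qquad\int W(u)(\psi b)(x-\Psi(u))\ud u=\int\psi b=:c_Q.
\]
Hence, for a test function with $|g|\leq1_Q$,
\[
\int(b-c_Q)g=\iint\big(b(x)-b(x-\Psi(u))\big)\psi(x-\Psi(u))g(x)W(u)\ud x\ud u.
\]
Let $v_j=\sum_{i<j}\sigma_\rho(u_i)$ and $z_j=\sum_{i>j}\sigma_\rho(u_i)$, and write
\[
b(x)-b(x-\Psi(u))=\sum_{j=1}^n\big(b(x-v_j)-b(x-v_j-\sigma_\rho(u_j))\big).
\]
In the $j$th term, freeze the $u_i$ with $i\neq j$ and substitute $y=x-v_j$. The integral in $(y,u_j)$ is then the rescaled form $L$, with $\phi$ equal to $W$ as a function of $u_j$, evaluated at $\psi(\cdot-z_j)$ and $g(\cdot+v_j)$. These two functions are bounded and supported within bounded distance of $x_0$, and $\|\phi\|_{C^2}\lesssim1$. Taking the supremum over $g$ bounds $\int_Q|b-c_Q|$, and therefore the mean oscillation.
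\end{proof}

We record one consequence:
\begin{equation}\label{eq:const}
\text{if $\gamma(t)$ is a period of $b$ for all $t$ in an interval, then $b$ is constant.}
\end{equation}
Indeed, for an arc at an interior point of the interval, $L_{\rho,\phi}$ vanishes for small $\rho$.

\subsection{Localization}
We next bound $L_{\rho,\phi}$ by the commutator.

\begin{prop}\label{prop:osc}
Let $s=0$, or let $\gamma$ be of finite type and let $\gamma(s)$ be a period of $b$. Then for all $x$ and all admissible $\rho$,
\[
\rho^{N(s)}\omega_s(x,\rho)\lesssim\frac{|s|+\rho}{\rho}\,\Theta\big(Q_s(x-\gamma(s),C\rho),Q_s(x,C\rho)\big).
\]
\end{prop}

\begin{proof}
Let $e_\xi(x)=e^{i\xi\cdot x}$, so that $B(t;e_{-\xi}f,e_\xi g)=e^{i\xi\cdot\gamma(t)}B(t;f,g)$. If $\Phi=\int e_\xi\ud m(\xi)$ for a finite complex measure $m$, then Fubini's theorem gives
\begin{equation}\label{eq:schur}
\Big|\int_JB(t;f,g)\Phi(\gamma(t))\frac{\ud t}t\Big|\leq\|m\|\,\Theta(E,F),\qquad|f|\leq1_E,\quad|g|\leq1_F.
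\end{equation}
The norm $\|\Phi\|_*:=\|m\|$ is submultiplicative and invariant under invertible affine changes of variables. For a function of one coordinate, supported in a fixed interval, it is dominated by the $C^2$ norm.

Let $\sigma(u)=\gamma(s\pm u)-\gamma(s)$, with the plus sign if $s=0$. Since $\gamma(s)$ is a period of $b$,
\[
L_{\rho,\phi}(f,g)=\frac{|s|+\rho}\rho\int_JB\big(t;f(\cdot+\gamma(s)),g\big)\,\phi_1\Big(\pm\frac{t-s}\rho\Big)\frac{\ud t}t,
\]
where $\phi_1(u)=\phi(u)(s\pm\rho u)/(|s|+\rho)$ satisfies $\|\phi_1\|_{C^2}\lesssim1$. By Lemma \ref{lem:tele} and \eqref{eq:schur}, it remains to find $\Phi$ with $\|\Phi\|_*\lesssim1$ and $\Phi(\gamma(t))=\phi_1(\pm(t-s)/\rho)$ for all $t\in J$.

If $\gamma$ is monomial, choose $i$ with $\vare_i\neq\delta_i$. Let $\Phi(z)=\phi_1((\vare_iz_i)^{1/\beta_i}/\rho)$ when $\vare_iz_i>0$, and $\Phi(z)=0$ otherwise.

If $\gamma$ is of finite type, choose $i$ with $\gamma_i'(s)\neq0$, and a neighbourhood $V$ of $s$ in $J$ on which $\gamma_i$ is injective. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $\gamma(s)$ and vanish on $\gamma(J\setminus V)$. The maps $u\mapsto\rho^{-1}(\gamma_i(s\pm\rho u)-\gamma_i(s))$ converge smoothly on $[1,2]$ to a non-zero linear map as $\rho\to0$. Let $\phi_2$ be the composition of $\phi_1$ with the inverse of this map, extended by zero. Then $\Phi(z)=\chi(z)\phi_2((z_i-\gamma_i(s))/\rho)$ has the required properties.
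\end{proof}

Combining the case $s=0$ with \eqref{eq:ThN} and $1/p+1/q'=1+\theta$, we obtain for all $p,q\in[1,\infty]$ and admissible $\rho$ that
\begin{equation}\label{eq:lb}
\omega_0(x,\rho)\lesssim\calN\rho^{N(0)\theta}.
\end{equation}

\section{Necessity for $q\geq p$}\label{sec:nec}
\subsection{Concentrated test functions}
If $p<q$ and $\calN<\infty$, then $b$ is continuous by \eqref{eq:lb} and Lemma \ref{lem:camp}. This allows us to read off values of $b$ from the commutator.

\begin{lem}\label{lem:knapp}
Let $1\leq p<q\leq\infty$ and $\calN<\infty$. Let $s\in J\setminus\{0\}$, and let $I\subset\inte J\setminus\{0\}$ be a compact interval. Consider the quantities
\begin{align*}
Y_1&=\sup_x|b(x)-b(x-\gamma(s))|,&\lambda_1&=N(s)\theta-1,\\
Y_2&=\sup_x\int_I|b(x+\gamma(t))-b(x)|\ud t,&\lambda_2&=\kappa_2,\\
Y_3&=\sup_x\int_I|b(x)-b(x-\gamma(t))|\ud t,&\lambda_3&=\kappa_3.
\end{align*}
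If $\lambda_i>0$, then $Y_i=0$. If $\lambda_i=0$ and $p,q\in(1,\infty)$, then $Y_i\lesssim_{s,I}\calE$.
\end{lem}

\begin{proof}
In each case we use sets $E$ whose measure tends to zero. We apply \eqref{eq:ThN} if $\lambda_i>0$, and \eqref{eq:ThE} if $\lambda_i=0$.

For $Y_1$, fix $x$ and let $F=Q_s(x,\rho)$ and $E=Q_s(x-\gamma(s),C\rho)$. Choose test functions with $0\leq g\leq1_F$, $\int g\geq|F|/2$, $0\leq f\leq1_E$, and $f=1$ on $F-\gamma(t)$ for all $t\in J$ with $|t-s|\leq\rho$. This is possible if $C$ is large. The curve $\gamma$ is a homeomorphism onto its image, so the support of $(y,t)\mapsto f(y-\gamma(t))g(y)$ shrinks to $(x,s)$ as $\rho\to0$. Hence
\[
\ave{[b,H_\gamma]f,g}=\Big(\frac{b(x)-b(x-\gamma(s))}s+o(1)\Big)\iint f(y-\gamma(t))g(y)\ud y\ud t.
\]
The double integral is $\gtrsim_s\rho^{N(s)+1}$, while $|E|^{1/p}|F|^{1/q'}\sim_s\rho^{N(s)+1+\lambda_1}$. Let $\rho\to0$.

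For $Y_2$, fix $x$ and $\phi\in C_c^\infty(\inte I)$ with $|\phi|\leq1$. Choose $\Phi\in C_c^\infty(\R^n)$ with $|\Phi|\leq1$ and $\Phi\circ\gamma=\phi$, vanishing near $\gamma(J\setminus\inte I)$. Let $0\leq\zeta_\rho\leq1$ be smooth, equal to $1$ within distance $\rho$ of $\gamma(I)$ and supported within distance $2\rho$. With a fixed non-zero bump $0\leq\eta\leq1_{B(0,1)}$, let
\[
f(y)=\eta((y-x)/\rho),\qquad g(y)=(\Phi\zeta_\rho)(y-x).
\]
For small $\rho$, $B(t;f,g)$ vanishes for $t\notin I$, and
\[
\rho^{-n}\ave{[b,H_\gamma]f,g}\to\Big(\int\eta\Big)\int_I\big(b(x+\gamma(t))-b(x)\big)\phi(t)\frac{\ud t}t .
\]
Now $E$ is a ball and $F$ is a tube, with $|E|^{1/p}|F|^{1/q'}\lesssim_I\rho^{n/p+(n-1)/q'}=\rho^{n+\kappa_2}$. Let $\rho\to0$ and take the supremum over $\phi$.

For $Y_3$, exchange the roles of $f$ and $g$, and use the tube around $x-\gamma(I)$. Then $|E|^{1/p}|F|^{1/q'}\lesssim_I\rho^{(n-1)/p+n/q'}=\rho^{n+\kappa_3}$.
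\end{proof}

\subsection{Boundedness}\label{sec:necb}
The lower bound in Theorem \ref{thm:bdd}$(i)$ is \eqref{eq:lb}.

Suppose that $1\leq p<q\leq\infty$, $(1/p,1/q)\notin\Omega(n)$ and $\calN<\infty$. Then $\kappa_i>0$ for some $i$. Since $N(s)\theta-1\geq\kappa_1$ for all $s\neq0$, Lemma \ref{lem:knapp} shows that $\gamma(t)$ is a period of $b$ for all $t$ in an interval. By \eqref{eq:const}, $b$ is constant. This proves Theorem \ref{thm:bdd}$(iii)$ for $p<q$, and the second claim of Theorem \ref{thm:ft}$(i)$.

It remains to show that $\|D_b\|_\infty\lesssim\calN$ when $\gamma$ is of finite type, $p<q$ and $(1/p,1/q)\in\Omega(n)$. By \eqref{eq:lb} and Lemma \ref{lem:camp},
\[
|b(x+\gamma(t))-b(x)|\lesssim\calN|t|^{N(0)\theta}
\]
for small $t$. Splitting the segment from $x$ to $x+\gamma(t)$ into short pieces extends this to all $t\in J$. That is the required bound, except near the finitely many points $s\neq0$ with $N(s)\theta>1$.

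At such a point, $\gamma(s)$ is a period of $b$ by Lemma \ref{lem:knapp}. Hence Proposition \ref{prop:osc} applies at $s$, and with \eqref{eq:ThN} it gives
\[
\omega_s(x,\rho)\lesssim\calN\rho^{N(s)\theta-1}
\]
for admissible $\rho$. The exponent is positive. So periodicity and Lemma \ref{lem:camp} yield, for $t$ near $s$,
\[
|b(x+\gamma(t))-b(x)|=|b(x+\gamma(t))-b(x+\gamma(s))|\lesssim\calN|t-s|^{N(s)\theta-1}\sim\calN w(t).
\]
This completes the proof of Theorem \ref{thm:ft}$(i)$.

\subsection{Compactness}
Let $1<p\leq q<\infty$ and suppose that $[b,H_\gamma]$ is compact, so that $\calE=0$. Proposition \ref{prop:osc} with $s=0$ and \eqref{eq:ThE} give \eqref{eq:V1} and \eqref{eq:V3}, and also \eqref{eq:V2} if $\gamma$ is monomial. Together with \eqref{eq:lb} this is the necessity in Theorem \ref{thm:comp}$(i)$. By Lemma \ref{lem:van} it also gives the necessity in the first claim of Theorem \ref{thm:ft}$(ii)$.

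If $p<q$ and $(1/p,1/q)\notin\inte\Omega(n)$, then $\kappa_i\geq0$ for some $i$, and $b$ is constant by Lemma \ref{lem:knapp} and \eqref{eq:const}. If $N(s)\theta\geq1$ for some $s\neq0$, then Lemma \ref{lem:knapp} shows that $\gamma(s)\neq0$ is a period of $b$. The periodic function $\omega_0(\cdot,\rho)$ tends to zero at infinity by \eqref{eq:V3}, so it vanishes, and $b$ is again constant. This finishes Theorem \ref{thm:ft}, and Theorem \ref{thm:comp}$(iii)$ for $p<q$.

Finally we prove the last claim of Theorem \ref{thm:comp}. The bound $\calE\leq\calN\lesssim\|b\|_{\BMO^{\gamma,\alpha}}$ is already known. The operator $H_\gamma$ commutes with the dilations $x\mapsto\rho^\beta x$, so replacing $b(x)$ by $b(\rho^\beta x)$ multiplies $\calE$ by $\rho^\alpha$. On the boundary, $\kappa_i=0$ for some $i$. Apply Lemma \ref{lem:knapp} to the dilates of $b$, with $s=1$ and $I=[1,2]$. For one choice of sign and all $\rho>0$ we get
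\[
\sup_x\int_1^2|b(x\pm\gamma(\rho u))-b(x)|\ud u\lesssim\calE\rho^\alpha.
\]
With either sign, the forms in Lemma \ref{lem:tele} for the arc $\sigma(u)=\gamma(u)$ satisfy $|L_{\rho,\phi}(f,g)|\lesssim\calE\rho^{\alpha+|\beta|}$. That lemma now gives $\|b\|_{\BMO^{\gamma,\alpha}}\lesssim\calE$.

\section{The case $q<p$}
Let $\gamma$ be monomial, $1<q<p<\infty$ and $1/r=1/q-1/p$. H\"older's inequality and the boundedness of $H_\gamma$ on $L^p$ and $L^q$ give $\calN\lesssim\|b\|_{\dot L^r}$. By the density of $C_c^\infty$ in $L^r$ and Lemma \ref{lem:smooth}, every $b\in\dot L^r$ gives a compact commutator, as was shown in \cite{O23}. Parts $(ii)$ of Theorems \ref{thm:bdd} and \ref{thm:comp} therefore follow once we prove that $\|b\|_{\dot L^r}\lesssim\calN$. For this we insert Proposition \ref{prop:osc} into the randomization argument of Hyt\"onen \cite{Hyt}.

Let $R_0$ be the rectangle centred at the origin with side lengths $2^{\lfloor k_0\beta_j\rfloor}$. For each $k\leq k_0$, partition it into rectangles with side lengths $2^{\lfloor k\beta_j\rfloor}$. These partitions are nested. A rectangle $R$ of generation $k$ has measure comparable to that of its parent, and to that of the concentric cube $Q_0(c_R,2^k)\supset R$. Write $\lambda_R=\fint_R|b-\ave b_R|$. By Proposition \ref{prop:osc} there are test functions with
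\[
|f_R|,|g_R|\leq1_{R^*},\qquad\lambda_R|R|\lesssim\ave{[b,H_\gamma]f_R,g_R},\qquad R^*=Q_0(c_R,C2^k).
\]

Starting from $R_0$, select inside each selected $R$ the maximal rectangles $R'$ with $\fint_{R'}|b-\ave b_R|>2\lambda_R$. They cover at most half of $R$ and satisfy $|\ave b_{R'}-\ave b_R|\lesssim\lambda_R$. On the rest $E_R$ of $R$ we have $|b-\ave b_R|\leq2\lambda_R$ almost everywhere. So the family $\mathcal S$ of selected rectangles satisfies
\[
|b-\ave b_{R_0}|1_{R_0}\lesssim\sum_{R\in\mathcal S}\lambda_R1_R,
\]
and the sets $E_R$ are disjoint with $|E_R|\geq|R|/2$. For $1<v<\infty$ and $d_R\geq0$ we have
\begin{equation}\label{eq:sparse}
\Big\|\sum_{R\in\mathcal S}d_R1_{R^*}\Big\|_v\lesssim\Big(\sum_{R\in\mathcal S}d_R^v|R|\Big)^{1/v}.
\end{equation}
This follows by duality from $\int_{R^*}|h|\lesssim\int_{E_R}\mathcal Mh$, where $\mathcal M$ is the maximal operator over the cubes $Q_0(x,\rho)$.

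Let $X=\sum\lambda_R^r|R|$, the sum being over a finite subfamily of $\mathcal S$, and let $\epsilon_R$ be independent random signs. Since $r/p+r/q'=r-1$, \eqref{eq:sparse} gives
\[
X\lesssim\mathbb E\Big\langle[b,H_\gamma]\sum_R\epsilon_R\lambda_R^{r/p}f_R,\sum_R\epsilon_R\lambda_R^{r/q'}g_R\Big\rangle\lesssim\calN X^{1-1/r}.
\]
Thus $X^{1/r}\lesssim\calN$, and \eqref{eq:sparse} with $v=r$ yields $\|b-\ave b_{R_0}\|_{L^r(R_0)}\lesssim\calN$. In particular the averages $\ave b_{R_0}$ stay bounded as $k_0\to\infty$. If $c$ is a limit point of them, then $\|b-c\|_r\lesssim\calN$ by Fatou's lemma.

\section{The exponents $1$ and $\infty$}
Let $\gamma$ be monomial. After Section \ref{sec:necb}, the only cases left in Theorems \ref{thm:bdd} and \ref{thm:comp} are $p=\infty$ and $q=1$. Since $\ave{[b,H_\gamma]f,g}=-\ave{[b,H_{-\gamma}]g,f}$, we may assume that $p=\infty$. We suppose that $\calN<\infty$ and show that $b$ is constant.

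Write $\|h\|_{\rm ul}=\sup_z\|h\|_{L^1(B(z,1))}$ and $\Delta_vh=h-h(\cdot-v)$. By \eqref{eq:lb}, $\omega_0(x,\rho)\lesssim\calN$ for $\rho\geq1$. Hence $\|\Delta_vb\|_{\rm ul}<\infty$ for each $v$, and $b$ cannot be affine unless it is constant.

Choose $i$ with $\vare_i\neq\delta_i$, and let $\psi\in C_c^\infty(\R)$. For $x\in B(z,1)$, multiply $\psi(x_i-y_i)$ by a smooth cutoff in $x_i-z_i$ and expand in a Fourier series in $x_i$. This gives
\[
\psi(x_i-y_i)=\sum_{m\in\Z}e^{imx_i}F_m(y_i),\qquad\|F_m\|_\infty\lesssim\frac{\|\psi\|_{C^2}}{1+m^2},
\]
where the $C^1$ norms of the $F_m$ decay rapidly. Absorb $F_m$ into $f$ and the exponential into $g$. For test functions with $|f|\leq1$ and $|g|\leq1_{B(z,1)}$ we obtain
\begin{equation}\label{eq:infty}
\Big|\int_\R B(t;f,g)\psi(\gamma_i(t))\frac{\ud t}t\Big|\lesssim\calN\|\psi\|_{C^2}.
\end{equation}

Given $K>0$, fix $\phi\in C_c^\infty((0,\infty))$ with $0\leq\phi\leq1$ and $\int\phi(t)\ud t/t=K$. Let $\nu_\rho$ be the image under $\gamma$ of the probability measure $K^{-1}\phi(t/\rho)\ud t/t$. Define $\psi$ by $\psi(\gamma_i(t))=\phi(t/\rho)$. Then $\|\psi\|_{C^2}\lesssim1$, with a constant independent of $K$, once $\rho$ is large enough in terms of $\phi$. Taking $f=1$ on a large ball in \eqref{eq:infty}, we find that $\|b-\nu_\rho*b\|_{\rm ul}\lesssim\calN/K$. Convolution with a probability measure does not increase $\|\cdot\|_{\rm ul}$, so
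\[
\|b-h_\rho*b\|_{\rm ul}\lesssim\calN/K,\qquad h_\rho:=\nu_\rho*\dots*\nu_\rho\quad(n\text{ factors}).
\]
The Jacobian of $\gamma(t_1)+\dots+\gamma(t_n)$ is non-zero for distinct $t_j>0$, so $h_1\in L^1$. As $h_\rho$ is an $L^1$ normalized dilate of $h_1$, we have $\|\Delta_vh_\rho\|_1=\|\Delta_{\rho^{-\beta}v}h_1\|_1\to0$ as $\rho\to\infty$. Now
\[
\|\Delta_v\Delta_{v'}b\|_{\rm ul}\lesssim\calN/K+\|\Delta_vh_\rho\|_1\|\Delta_{v'}b\|_{\rm ul}.
\]
Let $\rho\to\infty$ and then $K\to\infty$. All second differences of $b$ vanish, so $b$ is affine, and therefore constant. The proofs of Theorems \ref{thm:bdd} and \ref{thm:comp} are complete.

\begin{thebibliography}{99}
\bibitem{BGLW} R. Bongers, Z. Guo, J. Li, B. D. Wick, \emph{Commutators of Hilbert transforms along monomial curves}, Studia Math. 257 (2021), 295--311.
\bibitem{Ch88} M. Christ, \emph{Endpoint bounds for singular fractional integral operators}, unpublished preprint, 1988.
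\bibitem{Ch98} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices 1998, no. 19, 1033--1048.
\bibitem{CO} L. Cladek, Y. Ou, \emph{Sparse domination of Hilbert transforms along curves}, Math. Res. Lett. 25 (2018), 415--436.
\bibitem{DS} S. Dendrinos, B. Stovall, \emph{Uniform bounds for convolution and restricted X-ray transforms along degenerate curves}, J. Funct. Anal. 268 (2015), 585--633.
\bibitem{GSW} A. Greenleaf, A. Seeger, S. Wainger, \emph{On X-ray transforms for rigid line complexes and integrals over curves in $\R^4$}, Proc. Amer. Math. Soc. 127 (1999), 3533--3545.
\bibitem{Hyt} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. 156 (2021), 351--391.
\bibitem{Jan} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.
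\bibitem{LMO} K. Li, H. Martikainen, T. Oikari, \emph{Curved commutators in the plane}, Math. Ann. 395 (2026), Paper No. 66.
\bibitem{LZ} K. Li, Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613.
\bibitem{Mey} N. G. Meyers, \emph{Mean oscillation over cubes and H\"older continuity}, Proc. Amer. Math. Soc. 15 (1964), 717--721.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 1060--1062.
\bibitem{O22} T. Oikari, \emph{Lower bound of the parabolic Hilbert commutator}, Adv. Math. 404 (2022), 108451.
\bibitem{O23} T. Oikari, \emph{On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves}, arXiv:2304.00621.
\bibitem{Sar} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. 207 (1975), 391--405.
\bibitem{Sec} S. Secco, \emph{Fractional integration along homogeneous curves in $\R^3$}, Math. Scand. 85 (1999), 259--270.
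\bibitem{SW} E. M. Stein, S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. 84 (1978), 1239--1295.
\end{thebibliography}
\end{document}
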